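\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{An elementary proof of the Bernstein--von Mises theorem\\ for semiparametric mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A semiparametric model lets a statistician estimate a few interpretable parameters while leaving the rest of the distribution unspecified. In a Bayesian analysis the unspecified part receives an infinite-dimensional prior, whose influence need not disappear as the sample grows. A Bernstein--von Mises theorem shows that it does disappear for the parameter of interest, so that the usual credible sets are also asymptotic confidence sets.

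Franssen, Nguyen and van der Vaart \cite{FNV} proved a general theorem of this kind and applied it to two mixture models. We give a short proof of their theorem, at full strength, from Taylor's formula, Fourier inversion and dominated convergence. We also give short proofs of both applications.

\subsection{Mixture models}
The applications concern densities
\[
p_{\gamma,F}(x)=\int p_\gamma(x\mid z)\,dF(z),
\]
where $F$ is the unknown law of a real latent variable. The vector $\gamma=(\theta,\sigma)$ consists of the parameter of interest $\theta\in\R^d$ and a Euclidean nuisance parameter $\sigma$, which may be absent. Under the prior, $\gamma$ has a Lebesgue density $\pi$ and, independently, $F=\sum_jW_j\delta_{z_j}$ is a \emph{species sampling process}. This means that the atoms $z_j$ are i.i.d.\ from a centre measure $G$, here with density $g$, and are independent of the weights $W_j$, which sum to one.

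\subsection{Semiparametric efficiency}
The efficient score $\tilde\ell_0$ is the part of the score for $\theta$ that is orthogonal to all nuisance scores. Its covariance $\tilde I_0$ is the efficient information. An efficient estimator equals $\theta_0+n^{-1}\sum_i\tilde I_0^{-1}\tilde\ell_0(X_i)$ up to $o_P(n^{-1/2})$. The aim is to show that the posterior of $\theta$ is approximately normal with this centre and with covariance $\tilde I_0^{-1}/n$.

\subsection{Earlier work}
The theorem of \cite{FNV} is a variant of that of Castillo and Rousseau \cite{CR}. Its proof uses posterior Laplace transforms, as do \cite{RR,CR}. It computes the transform of an auxiliary variable that absorbs a remainder, cites a continuity theorem for random Laplace transforms, and then returns to $\theta$ by a truncation argument. The cited result extends the theorem of Curtiss \cite{Cur}. It is usually proved through almost surely convergent subsequences, Helly selection and the uniqueness of Laplace transforms. Kozakiewicz \cite{Koz} avoids complex analysis in the deterministic case, but keeps the selection argument.

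Rosa \cite{Ros} has recently obtained quantitative semiparametric Bernstein--von Mises theorems by Stein's method. He assumes a differentiable prior density on a manifold of finite, possibly growing, dimension. His results therefore do not cover the theorem considered here.

The least favourable directions in the two examples go back to \cite{vdV,MvdV}. The idea of moving only the occupied atoms of a species sampling process in these directions is due to \cite{FNV}, and we keep it. To complete the verification, \cite{FNV} use Donsker theorems from \cite{vdV,MvdV}, moment matching, comparisons of total variation with Kullback--Leibler divergence, and an analysis of perturbed posteriors.

\subsection{Our results}
The main theorem of \cite{FNV} is Theorem~\ref{thm:main} below. Its proof can be read independently of the other sections. We also start from the Laplace transform, but make two changes. A pointwise inequality removes both remainders at the outset, so that no auxiliary variable or truncation is needed. A second pointwise inequality approximates $e^{ix}$ by finitely many real exponentials, with an error bound of the same form. Together with Gaussian smoothing, this replaces the continuity theorem. No subsequences, compactness or analytic continuation are used.

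The remaining sections treat the examples. We change the latent coordinate so that the least favourable submodel moves only $\theta$. The fundamental theorem of calculus then replaces the Donsker theorems, Jensen's inequality replaces the perturbed posteriors, and rounding to a grid replaces the approximation theory. The resulting moment conditions are slightly weaker than those used in \cite{FNV}. No result of \cite{FNV} is invoked.

Throughout, $\PP_n$ is the empirical measure of an i.i.d.\ sample $X^{(n)}$ from $P_0$, and $\GG_n=\sqrt n(\PP_n-P_0)$. The symbols $\E_0$, $\toP$, $o_P$ and $O_P$ refer to this sample. Constants $C$ may change from line to line.

\section{Posterior consistency}\label{sec:cons}
This section is needed only for the examples. Let the observations and the parameter $\omega$ take values in separable metric spaces. Write $B(\rho)$ for the open ball of radius $\rho$ around the true value $\omega_0$, and $p_0=p_{\omega_0}$. For a prior $\Pi$, set
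\[
L_n(\omega)=\prod_{i=1}^n\frac{p_\omega}{p_0}(X_i),\qquad D_n=\int L_n\,d\Pi .
\]

\begin{assumption}\label{a:id}
If $P_{\omega_k}\to P_0$ weakly, then $\omega_k\to\omega_0$.
\end{assumption}

\begin{assumption}\label{a:mass}
For some $a_n=o(\sqrt n)$ and all large $n$, we have $\Pi\bigl(n\KL(p_0;p_\omega)\le a_n\bigr)\ge e^{-a_n}$.
\end{assumption}

The next lemma combines Schwartz's testing argument \cite{Sch} with a standard lower bound on $D_n$ (compare \cite[Chapter 6]{GvdV}).

\begin{lem}\label{lem:cons}
Under Assumptions~\ref{a:id} and~\ref{a:mass}, $\log_+(1/D_n)=o_P(\sqrt n)$. Moreover, there are $\rho_n\to0$ with $\sqrt n\rho_n\to\infty$ such that
\[
\int_{B(\rho_n)^c}L_n\,d\Pi_n'=o_P(D_n)
\]
for every sequence of nonrandom measures $\Pi_n'$ of mass at most one. In particular, the posterior mass of $B(\rho_n)$ tends to one in probability.
\end{lem}

\begin{proof}
Restricting $\Pi$ to the set in Assumption~\ref{a:mass} and using Jensen's inequality gives $\E_0\log D_n\ge-2a_n$. Also $\E_0\log_+D_n\le\E_0D_n\le1$. Hence $\E_0\log_+(1/D_n)\le2a_n+1$.

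Fix $\rho>0$. By Assumption~\ref{a:id} there are $\eps>0$ and finitely many continuous functions $f_j$ with values in $[0,1]$ such that $\max_j|P_\omega f_j-P_0f_j|\ge2\eps$ for $\omega\notin B(\rho)$. The events $E_n=\{\max_j|\PP_nf_j-P_0f_j|<\eps\}$ satisfy $P_0^n(E_n)\to1$. By Hoeffding's inequality, $P_\omega^n(E_n)\le e^{-2n\eps^2}$ for $\omega\notin B(\rho)$.

Letting $\rho=\rho_n\ge n^{-1/4}$ decrease slowly enough, we obtain events with $P_0^n(E_n)\to1$ and $P_\omega^n(E_n)\le e^{-\sqrt n}$ for $\omega\notin B(\rho_n)$. By Fubini's theorem, $\E_0\bigl[1_{E_n}\int_{B(\rho_n)^c}L_n\,d\Pi_n'\bigr]\le e^{-\sqrt n}$. The integral is thus $O_P(e^{-\sqrt n})=o_P(D_n)$.
\end{proof}

\section{Semiparametric Bernstein--von Mises theorem}\label{sec:bvm}
Consider any dominated model $p_{\theta,F}$, where $\theta\in\Theta\subset\R^d$ and $F$ belongs to a measurable space $\F$. Let $\ell_n$ be the log likelihood, $\Pi$ a prior on $\Theta\times\F$, and $\Pi_n(\cdot\mid X^{(n)})$ the posterior. Let $\tilde\ell_0$ be any $\R^d$-valued function that has mean zero and a finite nonsingular covariance matrix $\tilde I_0$ under $P_0$.

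We are given measurable sets $\Theta_n\subset\Theta$ and $\F_n\subset\F$, and paths $t\mapsto F_t(\theta,F)\in\F$ defined near $t=0$. For each fixed $t$ in a neighbourhood of $0$, assume that
\begin{multline}\label{eq:lan}
\ell_n\bigl(\theta+t/\sqrt n,F_{t/\sqrt n}(\theta,F)\bigr)-\ell_n(\theta,F)\\
=t^T\GG_n\tilde\ell_0-t^T\bigl(\tilde I_0+R_{n,1}(\theta,F)\bigr)\sqrt n(\theta-\theta_0)-\tfrac12t^T\tilde I_0t+R_{n,2}(\theta,F),
\end{multline}
where
\begin{equation}\label{eq:rem}
\sup_{\Theta_n\times\F_n}\bigl(\|R_{n,1}\|+|R_{n,2}|\bigr)\toP0,
\end{equation}
and that
\begin{equation}\label{eq:com}
\frac{\int_{\Theta_n\times\F_n}e^{\ell_n(\theta-t/\sqrt n,\,F_{-t/\sqrt n}(\theta,F))}\,d\Pi(\theta,F)}
{\int_{\Theta_n\times\F_n}e^{\ell_n(\theta,F)}\,d\Pi(\theta,F)}\toP1 .
\end{equation}
Both remainders may depend on $t$, and no uniformity in $t$ is required. Write $\mathrm{BL}_1$ for the $1$-Lipschitz functions from $\R^d$ to $[0,1]$.

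\begin{thm}[{\cite[Section 3]{FNV}}]\label{thm:main}
Suppose that $\Pi_n(\Theta_n\times\F_n\mid X^{(n)})\toP1$ and that \eqref{eq:lan}--\eqref{eq:com} hold. Then $S=\tilde I_0\sqrt n(\theta-\theta_0)-\GG_n\tilde\ell_0$ satisfies
\[
\sup_{h\in\mathrm{BL}_1}\Bigl|\E\bigl(h(S)\mid X^{(n)}\bigr)-\int h\,dN(0,\tilde I_0)\Bigr|\toP0 .
\]
\end{thm}

\begin{proof}
Let $\xi\sim N(0,\tilde I_0)$, and let $Q$ denote expectation under the posterior conditioned on $\Theta_n\times\F_n$. Conditioning changes the expectation of $h(S)$ by at most the posterior mass of the complement, so we may work with $Q$.

\emph{Step 1: real exponentials.} Insert \eqref{eq:lan}, at $-t$, in \eqref{eq:com}. This gives
\begin{equation}\label{eq:start}
Qe^{t^TS+r_t}\toP\E e^{t^T\xi},\qquad r_t=t^TR_{n,1}\tilde I_0^{-1}(S+\GG_n\tilde\ell_0)+R_{n,2},
\end{equation}
for all $t$ in some cube $[-3a,3a]^d$. Since $\GG_n\tilde\ell_0=O_P(1)$, we have $|r_t|\le\eps_t(1+\|S\|_1)$ on $\Theta_n\times\F_n$, where $\eps_t=o_P(1)$ does not depend on $(\theta,F)$.

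Fix $t\in[-a,a]^d$. With probability tending to one, $\eps_t\le a$ and $\eps_c\le a$ for all corners $c\in\{\pm3a\}^d$. Then
\[
\bigl|e^{t^TS+r_t}-e^{t^TS}\bigr|\le\frac{\eps_t}{a}\,e^{a+2a\|S\|_1}\le\frac{\eps_t}{a}\,e^{2a}\sum_ce^{c^TS+r_c}.
\]
The first inequality uses $e^{\eps y}-1\le(\eps/a)e^{ay}$ for $0\le\eps\le a$ and $y\ge0$. The second holds because $c^TS=3a\|S\|_1$ at some corner. By \eqref{eq:start}, the right side has $Q$-expectation $o_P(1)$. Consequently
\begin{equation}\label{eq:span}
Qf(S)\toP\E f(\xi)\qquad\text{for all }f\in\mathcal L:=\operatorname{span}_{\mathbb C}\{s\mapsto e^{t^Ts}:t\in[-a,a]^d\}.
\end{equation}

\emph{Step 2: imaginary exponentials.} Fix $u\in\R^d$ and an integer $m\ge1$. For $b>0$ and $s\in\R^d$ put $x=u^Ts$ and $y=(e^{bx}-1)/b$. Then $(1-e^{-bx})/b\le x\le y$. Taylor's formula and $|e^{ix}-e^{iy}|\le y-x$ give
\[
\Bigl|e^{ix}-\underbrace{\sum_{k<2m}\frac{(iy)^k}{k!}}_{f(s)}\Bigr|
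\le\underbrace{\frac{y^{2m}}{(2m)!}+\frac{e^{bx}+e^{-bx}-2}{b}}_{\bar f(s)} .
\]
For small $b$, both $f$ and $\bar f$ belong to $\mathcal L$. By \eqref{eq:span},
\[
\Delta_n(u):=\bigl|Qe^{iu^TS}-\E e^{iu^T\xi}\bigr|\le2\E\bar f(\xi)+o_P(1).
\]
As $b\downarrow0$, dominated convergence gives $\E\bar f(\xi)\to\E(u^T\xi)^{2m}/(2m)!=(u^T\tilde I_0u/2)^m/m!$. This is arbitrarily small for large $m$, so $\Delta_n(u)\toP0$.

\emph{Step 3: smoothing.} Add an independent $N(0,\tau^2I)$ vector to $S$ (under $Q$) and to $\xi$. Call the resulting densities $q_n$ and $q$. By Fourier inversion,
\[
\|q_n-q\|_\infty\le\delta_n:=\int\Delta_n(u)e^{-\tau^2\|u\|^2/2}\,du .
\]
Since $\Delta_n\le2$, dominated convergence gives $\E_0\delta_n\to0$. For every $h\in\mathrm{BL}_1$,
\[
|Qh(S)-\E h(\xi)|\le2\tau\sqrt d+\int(q-q_n)_+\le2\tau\sqrt d+\int\min(q,\delta_n).
\]
The last integral does not involve $h$ and is $o_P(1)$. As $\tau>0$ is arbitrary, the theorem follows.
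\end{proof}

Step 2 is a finite-difference form of the method of moments, and Step 3 is the classical smoothing proof of L\'evy's theorem. If the continuity theorem cited in \cite{FNV} is taken for granted, Step 1 is the whole proof.

In the examples we use a latent coordinate $\zeta$, with law $H$, for which $\theta$ is orthogonal to the nuisance parameter $\eta=(\sigma,H)$ at $\theta_0$. This is parameter orthogonalisation in the spirit of \cite{CoxReid}, and it reveals a symmetry like the one exploited in \cite{CKK}. We equip $\omega=(\theta,\sigma,H)$ with the maximum of the two Euclidean distances and a metric for weak convergence. Theorem~\ref{thm:main} will be applied with $\eta$ in the role of $F$, with the constant paths $\eta_t=\eta$, and with $\Theta_n\times\F_n=B(2\rho_n)$ for the radii of Lemma~\ref{lem:cons}.

\subsection{Verifying the likelihood expansion}\label{sec:lan}
Dots denote derivatives in $\theta$ for fixed $\eta$, and $\ell_\omega=\log p_\omega$. Let $\|\cdot\|_2$ be the $L_2(P_0)$-norm, and put $\chi_u(U)=1\{1<u<U\}-1\{U<u<1\}$.

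\begin{assumption}\label{a:lan}
The following hold on a neighbourhood of $\omega_0$.
\begin{enumerate}
\item[(i)] The Hessian $\ddot\ell_\omega(x)$ exists, is continuous in $\omega$, and is dominated by a $P_0$-integrable function.
\item[(ii)] For $\tilde\ell_0:=\dot\ell_{\omega_0}$, the matrix $\tilde I_0:=P_0\tilde\ell_0\tilde\ell_0^T$ equals $-P_0\ddot\ell_{\omega_0}$ and is nonsingular.
\item[(iii)] We have $\dot\ell_{\theta_0,\eta}=Vm_\eta(U)$, where the statistic $U$ ranges over $\R$ or $(0,\infty)$, and the real statistic $V$ satisfies $\|V\|_2<\infty$ and $\E_0(V\mid U)=0$. Both $m_\eta(u)$ and $m_\eta'(u)$ are continuous in $(\eta,u)$, and
\begin{equation}\label{eq:tail}
\int\sup_\eta\|m_\eta'(u)\|\,\|V\chi_u(U)\|_2\,du<\infty .
\end{equation}
\end{enumerate}
\end{assumption}

Condition \eqref{eq:tail} is a weighted version of the square-root tail condition for empirical processes in $L_1$; see \cite{BGM}.

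\begin{lem}\label{lem:lan}
Under Assumption~\ref{a:lan}, \eqref{eq:lan} and \eqref{eq:rem} hold on $B(2\rho_n)$ whenever $\rho_n\to0$ and $\sqrt n\rho_n\to\infty$.
\end{lem}

\begin{proof}
All suprema are over $B(3\rho_n)$. For $f_\eta=m_\eta-m_{\eta_0}$ we have $f_\eta(U)=f_\eta(1)+\int f_\eta'(u)\chi_u(U)\,du$. The variables $V$ and $V\chi_u(U)$ are centred, so
\[
\E_0\sup\Bigl\|\frac1{\sqrt n}\sum_iV_if_\eta(U_i)\Bigr\|
\le\sup\|f_\eta(1)\|\,\|V\|_2+\int\sup\|f_\eta'(u)\|\,\|V\chi_u(U)\|_2\,du .
\]
This tends to zero by dominated convergence. So does $P_0\sup\|\ddot\ell_\omega-\ddot\ell_{\omega_0}\|$. Markov's inequality and the law of large numbers then give $\sup\|\PP_n\ddot\ell_\omega+\tilde I_0\|\toP0$. Expanding the score around $(\theta_0,\eta)$, we find, uniformly on $B(3\rho_n)$,
\[
\sqrt n\,\PP_n\dot\ell_{\theta,\eta}=\GG_n\tilde\ell_0+o_P(1)-\bigl(\tilde I_0+o_P(1)\bigr)\sqrt n(\theta-\theta_0).
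\]
Integrate this along the segment from $\theta$ to $\theta+t/\sqrt n$.
\end{proof}

We record some computations common to both examples. There the kernel in the coordinate $\zeta$ is an exponential or Gaussian density $q_\gamma(x\mid\zeta)=c(\sigma,\zeta)e^{-\Psi}$, where $\Psi\ge0$ is a polynomial in $\zeta$ with coefficients smooth in $(\gamma,x)$. Write $\av\cdot$ for the average over $\zeta$ with weight proportional to $q_\gamma(x\mid\zeta)\,dH(\zeta)$. For $j\ge0$, the functions $\zeta\mapsto\zeta^jq_\gamma(x\mid\zeta)$ are bounded and continuous, and depend continuously on $(\gamma,x)$ in the uniform norm. Hence
\[
\dot\ell=-\av{\dot\Psi},\qquad \ddot\ell+\dot\ell\dot\ell^T=\av{\dot\Psi\dot\Psi^T-\ddot\Psi}=\ddot p/p,
\]
and the moments $\av{\zeta^j}$ are continuous in $(\omega,x)$. This gives all the continuity required in Assumption~\ref{a:lan}.

Suppose that $\av{\|\ddot\Psi\|+\|\dot\Psi\|^2}$ has a $P_0$-integrable envelope near $\omega_0$. Then (i) holds. The identity in (ii) holds too, because Fubini's theorem gives $P_0(\ddot p_0/p_0)=\iint\ddot q_{\gamma_0}\,dx\,dH_0=0$. To find the envelope we use
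\begin{equation}\label{eq:mom}
\av{\Psi^2}\le16+8A^2,\qquad A=\log\av{e^{\Psi/2}},
\end{equation}
which follows by averaging $\Psi^2/4\le2A^2+2(\Psi/2-A)_+^2\le2A^2+4e^{\Psi/2-A}$. Bounds of this type are familiar from empirical Bayes theory \cite{JZ}. To bound $A$, we use that all $H$ near $H_0$ give mass at least $1/2$ to one fixed compact interval of the latent space.

\subsection{Verifying the change of measure for species sampling processes}
Let $J_1,\dots,J_n$ be labels drawn independently according to the weights $(W_j)$, and let $K_n$ be the number of distinct labels.

\begin{assumption}\label{a:com}
The density $\pi$ is continuous and positive at $\gamma_0$. We have $H=\sum_jW_j\delta_{\zeta_j}$, with weights independent of $(\gamma,\zeta_1,\zeta_2,\dots)$, and $\log\E e^{\lambda K_n}=o(\sqrt n)$ for some $\lambda>0$. Given $\gamma$, the atoms are i.i.d.\ with a density $g_\theta>0$. For $\theta,\theta'$ near $\theta_0$ and all $\zeta$,
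\begin{equation}\label{eq:lip}
|\log g_\theta(\zeta)-\log g_{\theta'}(\zeta)|\le C\|\theta-\theta'\| .
\end{equation}
\end{assumption}

\begin{lem}\label{lem:com}
Under Assumptions~\ref{a:id}, \ref{a:mass} and~\ref{a:com}, \eqref{eq:com} holds on $B(2\rho_n)$.
\end{lem}

\begin{proof}
Put $s=(t/\sqrt n,0)$, and let $\Gamma_n$ be the Euclidean factor of $B(2\rho_n)$. It suffices to show, for every $t$ including $0$, that
\[
D_n^{-1}\int_{B(2\rho_n)}L_n(\gamma-s,H)\,d\Pi\toP1 .
\]
By Lemma~\ref{lem:cons}, applied to the shifted prior, enlarging the domain to $\{\gamma\in\Gamma_n\}$ changes this quantity by $o_P(1)$.

Write the likelihood as the average of $\prod_iq_\gamma(X_i\mid\zeta_{J_i})$ over the labels, where $q_\gamma$ is the kernel. Given the labels, this product involves only $\gamma$ and the $K_n$ occupied atoms. Their prior density is $\pi(\gamma)\prod_{j\text{ occupied}}g_\theta(\zeta_j)$. Translating $\gamma$ therefore turns the enlarged integral, divided by $D_n$, into the posterior expectation
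\[
\E\Bigl(1\{\gamma+s\in\Gamma_n\}\,\frac{\pi(\gamma+s)}{\pi(\gamma)}\prod_{j\text{ occupied}}\frac{g_{\theta+t/\sqrt n}}{g_\theta}(\zeta_j)\Bigm|X^{(n)}\Bigr).
\]
For large $n$ the indicator equals one on $B(\rho_n)$, whose posterior mass tends to one. Where the indicator is one, the ratio of $\pi$'s tends to one uniformly, and by \eqref{eq:lip} the product differs from one by at most $e^{CK_n/\sqrt n}-1$. For large $n$, Jensen's inequality gives
\[
0\le\log\E\bigl(e^{CK_n/\sqrt n}\mid X^{(n)}\bigr)\le\frac{C}{\lambda\sqrt n}\log\E\bigl(e^{\lambda K_n}\mid X^{(n)}\bigr).
\]
By Fubini's theorem, $\E_0\bigl[D_n\E(e^{\lambda K_n}\mid X^{(n)})\bigr]\le\E e^{\lambda K_n}$. The last logarithm is therefore at most $\log\E e^{\lambda K_n}+\log_+(1/D_n)+O_P(1)=o_P(\sqrt n)$.
\end{proof}

Thus Assumptions~\ref{a:id}--\ref{a:com} imply all the conditions of Theorem~\ref{thm:main}.

\section{Priors}\label{sec:priors}
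We treat the two priors of \cite{FNV}. Besides the exponential moment of $K_n$, we need one property of the weights. For $n\ge2$, $k\le n$ and every probability vector $(w_1,\dots,w_k)$,
\begin{equation}\label{eq:weights}
\Pr\bigl(W_j\ge(1-1/n)w_j\text{ for all }j\le k\bigr)\ge n^{-Ck}.
\end{equation}
In checking it we put $\eps=n^{-2}$.

\subsection{The Dirichlet process}
For precision $M>0$ we have $W_j=Y_j\prod_{l<j}(1-Y_l)$, with independent $Y_j\sim\mathrm{Beta}(1,M)$. Furthermore, $K_n$ is a sum of independent Bernoulli variables with means $M/(M+i-1)$, $i\le n$. For both facts see \cite[Chapter 4]{GvdV}. Thus $\log\E2^{K_n}=O(\log n)$.

Write $w_j=y_j\prod_{l<j}(1-y_l)$ with $y_j\in[0,1]$. Each of the independent events $0\le Y_j-(1-\eps)y_j\le\eps$ has probability at least $n^{-C}$. On them $Y_j\ge(1-\eps)y_j$ and $1-Y_j\ge(1-\eps)(1-y_j)$. Hence $W_j\ge(1-\eps)^kw_j$, which proves \eqref{eq:weights}.

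\subsection{Finite mixtures}
Here the number of atoms $K$ is geometric, and $W_j=Y_j/\sum_{l\le K}Y_l$ for $j\le K$, with independent $Y_j\sim\mathrm{Gamma}(M,1)$. As $K_n\le K$, the moments $\E e^{\lambda K_n}$ are bounded for small $\lambda$. The event that $K=k$ and $0\le Y_j-w_j\le\eps$ for all $j\le k$ has probability at least $n^{-Ck}$. On it $W_j\ge w_j/(1+k\eps)$, which proves \eqref{eq:weights}.

\subsection{Prior mass}
Assumption~\ref{a:mass} asks only for $a_n=o(\sqrt n)$, so a crude approximation suffices. We compare mixtures through their kernels, as in \cite{CA}.

\begin{lem}\label{lem:mass}
Let $\pi$ be continuous and positive at $\gamma_0$, and let \eqref{eq:weights} hold. Suppose that for each large $n$ there are a measurable partition $A_1,\dots,A_k$ of the latent space, intervals $I_1,\dots,I_k$ with $G(I_j)\ge n^{-C}$, and a function $e_n$ such that
\[
\KL\bigl(p_{\gamma_0}(\cdot\mid z);p_\gamma(\cdot\mid z')\bigr)\le e_n(z)
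\qquad(z\in A_j,\ z'\in I_j,\ \|\gamma-\gamma_0\|\le1/n).
\]
If $k\log n+nF_0e_n=o(\sqrt n)$, then Assumption~\ref{a:mass} holds.
\end{lem}

\begin{proof}
With prior probability at least $n^{-Ck}$, we have $\|\gamma-\gamma_0\|\le1/n$, $z_j\in I_j$ and $W_j\ge(1-1/n)F_0(A_j)$ for all $j\le k$. In that case
\[
p_{\gamma,F}\ge(1-1/n)\sum_j\int_{A_j}p_\gamma(\cdot\mid z_j)\,dF_0(z).
\]
Joint convexity of the divergence gives $\KL(p_0;p_{\gamma,F})\le2/n+F_0e_n$.
\end{proof}

\subsection{Change of coordinates}
We shall put $z=\phi_\theta(\zeta)$, for increasing affine bijections $\phi_\theta$ of the latent space whose coefficients are smooth near $\theta_0$. This leaves the weights and the posterior of $\theta$ unchanged. Assumptions~\ref{a:id} and~\ref{a:mass} may be checked in the original coordinates. Given $\gamma$, the atoms of $H$ have density $g_\theta=\phi_\theta'\cdot(g\circ\phi_\theta)$. Differentiating its logarithm shows that \eqref{eq:lip} holds if
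\begin{equation}\label{eq:g}
(\log g)'\bigl(\phi_\theta(\zeta)\bigr)\,\dot\phi_\theta(\zeta)\quad\text{is bounded in $\zeta$ and in $\theta$ near $\theta_0$}.
\end{equation}

\section{Exponential frailty}
\subsection{Model}
The kernel is $p_\theta(x,y\mid z)=\theta z^2e^{-z(x+\theta y)}$ for $x,y,z,\theta>0$. The hypotheses below are implied by those used in \cite[Appendix A]{FNV}, which include $F_0(z^2+z^{-5})<\infty$, smoothness of $g$ and positivity of $\pi$. These three conditions are not repeated in the statement in \cite[Section 5]{FNV}, and we make no claim without conditions of this kind.

\subsection{Bernstein--von Mises}
\begin{lem}
Let $F_0(z^\delta+z^{-4-\delta})<\infty$ for some $\delta>0$. Let $\pi$ be continuous and positive at $\theta_0$, and let $g$ be positive and continuously differentiable with $z(\log g)'(z)$ bounded. Then, for either prior of Section~\ref{sec:priors}, the conclusion of Theorem~\ref{thm:main} holds with $\tilde\ell_0$ the efficient score.
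\end{lem}

\begin{proof}
We may assume $\delta\le1$. Take $\phi_\theta(\zeta)=\sqrt{\theta_0/\theta}\,\zeta$. Then \eqref{eq:g} holds, and hence so does Assumption~\ref{a:com}.

\emph{Assumption~\ref{a:id}.} We have $P_{\theta,F}(X<Y)=1/(1+\theta)$ and $P_{\theta,F}(X>j)=\int e^{-jz}\,dF(z)$. Weak convergence to $P_0$ thus forces convergence of $\theta$ and of all moments of $e^{-Z}\in(0,1)$. By the Weierstrass theorem, $F$ converges weakly to $F_0$.

\emph{Assumption~\ref{a:mass}.} Cut $[n^{-2/\delta},n^{2/\delta}]$ into $k=O(n^{1/3}\log n)$ intervals $I_j$ of logarithmic length of order $n^{-1/3}$. Since $g(z)\ge g(1)e^{-C|\log z|}$, we have $G(I_j)\ge n^{-C}$. Let $A_j=I_j$, except that both tails are added to the cell containing $1$. With $\kappa(w)=w-1-\log w$, the divergence between the kernels is
\[
\kappa(z'/z)+\kappa\bigl(\theta z'/(\theta_0z)\bigr).
\]
This is $O(n^{-2/3})$ outside the tails and at most $C(1+z^{-1}+|\log z|)$ in the tails. The tails have $F_0$-mass $O(n^{-2})$. The Cauchy--Schwarz inequality gives $F_0e_n=O(n^{-2/3})$, so Lemma~\ref{lem:mass} applies.

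\emph{Assumption~\ref{a:lan}.} The new kernel is $\theta_0\zeta^2e^{-\Psi}$, with $\Psi=\zeta\sqrt{\theta_0/\theta}\,(x+\theta y)$. The score at $\theta_0$ is $Vm_H(U)$, where
\[
U=X+\theta_0Y,\qquad V=\frac{X-\theta_0Y}{2\theta_0},\qquad m_H(u)=\av\zeta .
\]
Exchanging $X$ and $\theta_0Y$ preserves every $P_{\theta_0,H}$ and changes the sign of $V$. Therefore $\E_0(V\mid U)=0$, and $\tilde\ell_0$ is orthogonal to all nuisance scores. So $\tilde\ell_0$ is the efficient score. It is nonzero almost surely.

Write $u=x+\theta_0y$. Near $\omega_0$, the ratio $\Psi/(\zeta u)$ is bounded away from $0$ and $\infty$, whence
\[
\av{e^{\Psi/2}}=\frac{\int\zeta^2e^{-\Psi/2}\,dH}{\int\zeta^2e^{-\Psi}\,dH}\le Cu^{-2}e^{Cu}.
\]
By \eqref{eq:mom}, $\av{\Psi^2}\le C(1+u+|\log u|)^2$. Given $Z$, the variable $ZU$ is $\mathrm{Gamma}(2,1)$, so $\E_0(U^{4+\delta}+U^{-\delta})<\infty$. As $|\dot\Psi|+|\ddot\Psi|\le C\Psi$, we have the envelope required in Section~\ref{sec:lan}.

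Finally, $|m_H'(u)|=\av{\zeta^2}-\av\zeta^2\le Cu^{-2}(1+u+|\log u|)^2$. Since $|V|\le CU$, Markov's inequality bounds $\|V\chi_u(U)\|_2$ by $Cu^{1+\delta/2}$ for $u<1$ and by $Cu^{-1-\delta/2}$ for $u>1$. This proves \eqref{eq:tail}.
\end{proof}

\section{Errors-in-variables}
\subsection{Model}
We observe $(X,Y)=(Z,\alpha+\beta Z)+\sigma\epsilon$, where $\epsilon$ is a standard bivariate normal vector independent of $Z\sim F$. Here $\theta=(\alpha,\beta)$, and $\sigma>0$ may be known or unknown. As in \cite[Appendix B]{FNV}, the ratio of the two error variances is known; we have made it one by rescaling $Y$. The law $F_0$ must be nondegenerate for the line to be identifiable. We require $6+\delta$ moments, where \cite{FNV} require $7+\delta$.

\subsection{Bernstein--von Mises}
\begin{lem}
Let $F_0$ be nondegenerate with $F_0|z|^{6+\delta}<\infty$ for some $\delta>0$. Let $\pi$ be continuous and positive at $\gamma_0$, and let $g$ be positive and continuously differentiable with $(1+|z|)(\log g)'(z)$ bounded. Then, for either prior of Section~\ref{sec:priors}, the conclusion of Theorem~\ref{thm:main} holds with $\tilde\ell_0$ the efficient score.
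\end{lem}

\begin{proof}
Put $r=(1+\beta_0^2)^{1/2}$, and use orthonormal coordinates along and across the true line:
\[
U=\frac{X+\beta_0(Y-\alpha_0)}r,\qquad V=\frac{Y-\alpha_0-\beta_0X}r .
\]
The point $(z,\alpha+\beta z)$ has coordinates $(\zeta,b_\theta(\zeta))$, where
\[
z=\phi_\theta(\zeta)=\frac{r\zeta-\beta_0(\alpha-\alpha_0)}{1+\beta_0\beta},\qquad
b_\theta(\zeta)=\frac{\alpha-\alpha_0+(\beta-\beta_0)\phi_\theta(\zeta)}r .
\]
We use this $\phi_\theta$ when $1+\beta_0\beta>0$, and the identity otherwise. Near $\theta_0$ we have $\|\dot\phi_\theta\|\le C(1+|\phi_\theta|)$. Thus \eqref{eq:g} and Assumption~\ref{a:com} hold.

\emph{Assumption~\ref{a:id}.} Suppose that $\mu_k+\sigma_k\epsilon$ converges in law to $P_0$, where $\mu_k=(Z_k,\alpha_k+\beta_kZ_k)$. Its density is at most $1/(2\pi\sigma_k^2)$, so $\sigma_k$ is bounded and $\mu_k$ is tight. Along a subsequence of any subsequence, $\sigma_k\to\sigma\ge0$, $\mu_k$ converges in law to some $\mu$, and the lines carrying $\mu_k$ converge to a line carrying $\mu$.

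Since $\mu+\sigma\epsilon\sim P_0$ with independent summands, $\sigma^2$ is the smallest eigenvalue of the covariance matrix of $P_0$. Hence $\sigma=\sigma_0$. Dividing characteristic functions shows that $\mu$ has the law of $(Z,\alpha_0+\beta_0Z)$ with $Z\sim F_0$. As $F_0$ is nondegenerate, the limiting line is the true one. Thus all parameters converge to their true values.

\emph{Assumption~\ref{a:mass}.} Cut $[-n^{1/8},n^{1/8}]$ into $k=O(n^{11/24})$ intervals $I_j$ of length of order $n^{-1/3}$. Since $g(z)\ge g(0)(1+|z|)^{-C}$, we have $G(I_j)\ge n^{-C}$. Let $A_j=I_j$, except that both tails are added to the cell containing $0$. The divergence between the Gaussian kernels is at most $C\bigl((z-z')^2+n^{-2}(1+z^2)\bigr)$. We may therefore take
\[
e_n(z)=Cn^{-2/3}+Cz^21\{|z|>n^{1/8}\}.
\]
In the tails $z^2\le n^{-1/2}z^6$. So $F_0e_n=o(n^{-1/2})$, and Lemma~\ref{lem:mass} applies.

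\emph{Assumption~\ref{a:lan}.} The new kernel is $(2\pi\sigma^2)^{-1}e^{-\Psi}$, with
\[
\Psi=\frac{(u-\zeta)^2+(v-b_\theta(\zeta))^2}{2\sigma^2}.
\]
At $\theta_0$ the function $b_\theta$ vanishes, so $\av\cdot$ does not depend on $v$. The score there is $Vm_\eta(U)$, with
\[
m_\eta(u)=\frac1{r\sigma^2}\begin{pmatrix}1\\ \av\zeta/r\end{pmatrix},\qquad
\frac{d}{du}\av\zeta=\frac{\av{\zeta^2}-\av\zeta^2}{\sigma^2}.
\]
Under every $P_{\theta_0,\eta}$, the variable $V$ is centred normal and independent of $U$. Nuisance scores are thus even in $V$, while $\tilde\ell_0$ is odd, so $\tilde\ell_0$ is the efficient score. Its covariance is nonsingular, because $\av\zeta$ is strictly increasing in $u$ at $\omega_0$.

Near $\omega_0$ we have $\av{e^{\Psi/2}}\le1/\int e^{-\Psi}\,dH\le e^{C(1+u^2+v^2)}$. From \eqref{eq:mom} and $\zeta^2\le2u^2+4\sigma^2\Psi$ we get $\av{\zeta^4}\le C(1+u^4+v^4)$. Since $\|\ddot\Psi\|+\|\dot\Psi\|^2\le C(1+v^4+\zeta^4)$, this gives the envelope required in Section~\ref{sec:lan}. Taking $\theta=\theta_0$ and $v=0$, it also gives $\|m_\eta'(u)\|\le C(1+u^2)$. Finally, Markov's inequality yields $\|V\chi_u(U)\|_2\le C(1+|u|)^{-3-\delta/2}$. This proves \eqref{eq:tail}.
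\end{proof}

\section{Conclusion}
The theorem of \cite{FNV} follows from two pointwise inequalities and Gaussian smoothing. In the two mixture models, its hypotheses reduce to one-dimensional calculus and a rough lower bound on the marginal likelihood. The treatment of the examples, like that in \cite{FNV}, depends on the least favourable submodel being a transformation of the latent variable. The proof of Theorem~\ref{thm:main} needs no such structure.

\end{document}
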